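\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[top=1.5in,right=1in,bottom=1.5in,left=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linktoc=all,linkcolor=blue,citecolor=red}

\newcommand{\db}[1]{\left\{\!\!\left\{ #1 \right\}\!\!\right\}}
\newcommand{\br}[1]{\left\langle #1 \right\rangle}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Lb}{\mathscr{L}_\bullet}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\overline{\varepsilon}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Out}{out}
\DeclareMathOperator{\In}{in}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{rmk}{Remark}

\title{A Short Proof of the Non-Commutative Integrability \\ of the Grassmann Pentagram Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

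\begin{document}

\maketitle

\begin{abstract}
    Felipe and Mar\'i Beffa extended the pentagram map to polygons in Grassmannians. Ovenhouse showed that
    their map is integrable in a non-commutative sense: the traces of powers of a boundary measurement matrix
    are conserved, and are in involution for an invariant bracket on cyclic words. His proof of involutivity
    matches terms by a case analysis, and a later proof by Arthamonov, Ovenhouse, and Shapiro develops a
    non-commutative $r$-matrix formalism. We give a proof which needs neither. Comparing a closed path in the
    plane with one of its translates turns the bracket of two invariants into a telescoping sum.
    The conservation of the traces and the invariance of the bracket are also proved directly.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Schwartz's pentagram map \cite{Sch92} replaces a planar polygon by the polygon cut out by its shortest diagonals.
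Its Liouville integrability is due to Ovsienko, Schwartz, and Tabachnikov \cite{OST10}. Gekhtman, Shapiro,
Tabachnikov, and Vainshtein \cite{GSTV16} gave another proof, based on a weighted network on a torus and on the
$r$-matrix bracket for boundary measurements from \cite{GSV12}. Felipe and Mar\'i Beffa \cite{FMB19} carried
the map over to Grassmannians and found a Lax representation. Lax forms coming from difference operators
were obtained by Izosimov \cite{Izo22} and, over general rings, by Hand and Izosimov \cite{HI24}.

\medskip

Ovenhouse \cite{Ove20} put non-commuting weights on the network of \cite{GSTV16}, together with a double bracket
in the sense of Van den Bergh \cite{VdB08}. His main result is that the coefficients $t_{ik}$ of the traces of
powers of the boundary measurement matrix are conserved modulo commutators, and that
$\br{t_{ik},t_{j\ell}}=0$. The second statement is the hard one. He derives a formula for the bracket in terms of
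maximal common subpaths, classifies equal terms by two kinds of swaps, and builds a sign-reversing permutation.
Arthamonov, Ovenhouse, and Shapiro \cite{AOS24} later gave a more conceptual proof. They construct a double
quasi-Poisson bracket on arcs, compute it on boundary measurements, express the answer through an $r$-matrix,
and deduce involutivity from that expression. In a related direction, Goncharov and Kontsevich \cite{GK21}
showed that the non-commutative versions of the dimer Hamiltonians of \cite{GK13} commute.

\medskip

The proof given here starts from the bracket of two edges. Every term of $\br{t_{ik},t_{j\ell}}$ is a closed
path $w$, split at a vertex into two closed paths. Lift $w$ to the plane, and translate the lift by the homology
class of the first piece. The splittings of $w$ are then the vertices where the two lifts meet, and the coefficient
of a splitting is the jump in the sign of the difference of their heights. This sign is periodic, so its jumps add up to zero.

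\medskip

Several ingredients are borrowed. Collecting terms according to the concatenated path is already done in \cite{Ove20}.
Splitting a loop at its self-intersections, with signs, is the operation in Turaev's cobracket \cite{Tur91}, and
comparing a graph with its translate is the device behind the chord theorem \cite{Lev34}. The sign of a difference of
heights is also what the standard $r$-matrix encodes. The contribution of this paper is the observation that this
sign proves involutivity on its own, one path at a time. Our other two proofs are explicit versions of the arguments
in \cite{GSTV16} and \cite{Ove20}, included so that no theorem of those papers has to be assumed.

\subsection{Structure of the Paper}

In section 2, we recall the formula for the map. In section 3, we define the network, the bracket, and the
elements $t_{ik}$. These two sections only set up the objects of \cite{Ove20}.

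\medskip

In section 4, we prove the main result, in two parts: the $t_{ik}$ are conserved (\textbf{Theorem \ref{thm:invariants}})
and in involution (\textbf{Theorem \ref{thm:involutivity}}).

\medskip

In section 5, we prove the companion statement that the map preserves the bracket. It is not used in section 4.
Section 6 contains some closing comments.

\section{The Grassmann Pentagram Map}

Let $(p_m)$ be a generic twisted $n$-gon in $\mathrm{Gr}(N,3N)$. Its image under the pentagram map has vertices
$(p_m+p_{m+2})\cap(p_{m+1}+p_{m+3})$. In the coordinates of \cite{Ove20}, the $p_m$ are represented by
$3N\times N$ matrices $V_m$ with
\[ V_{m+3}=V_mY_{m-1}+V_{m+1}X_m+V_{m+2}, \]
where the $N\times N$ coefficients are periodic up to conjugation by a matrix $Z$:
\begin{equation}\label{eq:periodic}
    X_{m+n}=ZX_mZ^{-1},\qquad Y_{m+n}=ZY_mZ^{-1}.
\end{equation}
Put $\sigma_m=X_m+Y_m$. The image polygon is represented by $W_m=V_{m+3}-V_{m+1}X_m=V_{m+2}+V_mY_{m-1}$.
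Since $W_{m+1}-W_m=V_{m+1}\sigma_m$, the $W_m$ satisfy a relation of the same form, with coefficients
\begin{equation}\label{eq:T}
    T(X_m)=\sigma_m^{-1}X_m\sigma_{m+2},\qquad T(Y_m)=\sigma_{m+1}^{-1}Y_{m+1}\sigma_{m+3},\qquad T(Z)=Z.
\end{equation}

From now on $X_1,\dots,X_n,Y_1,\dots,Y_n,Z$ are free generators of a group, $\Lb$ is its group algebra over
$\mathbb{Q}$, and \eqref{eq:periodic} defines $X_m,Y_m$ for all $m\in\mathbb{Z}$. Formula \eqref{eq:T} defines the
\emph{non-commutative pentagram map}, a homomorphism $T$ from $\Lb$ to a skew field containing it.
We also use the shift $S$, which sends $X_m\mapsto X_{m-1}$ and $Y_m\mapsto Y_{m-1}$, and fixes $Z$.
Statements about $T$ will be proved for its composition with any shift, which covers the map $\widehat{T}$ of \cite{Ove20}.

\section{Non-Commutative Networks and Double Brackets}

\subsection{The Network}

Direct the lines $y\in\mathbb{Z}$ of the plane to the right. For all integers $m,r$, put $y=3r-m$ and add two edges
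\[ \alpha_m\colon(4m,y)\to(4m+1,y+1),\qquad \gamma_m\colon(4m+2,y+1)\to(4m+3,y). \]
They are the sides of a face, which we label $(m,r)$. Its bottom edge is $\beta_m$ and its top edge is $\delta_m$.
The horizontal edge $\eps_m$ leads from its top to the face $(m+2,r+1)$, and the horizontal edge $\beps_m$ leads
from its bottom to the face $(m+1,r)$. See \textbf{Figure \ref{fig:network}}.

\begin{figure}[h!]
\centering
\caption{The network in the plane. All edges point to the right.}
\label{fig:network}
\medskip
\begin{tikzpicture}[x=0.75cm,y=1.1cm]
    \clip (-1.5,-1.45) rectangle (16.5,2.45);
    \foreach \y in {-1,0,1,2} { \draw (-2,\y) -- (17,\y); }
    \foreach \x/\y in {-4/1,-4/-2,0/0,4/-1,4/2,8/1,8/-2,12/0,16/-1,16/2} {
        \begin{scope}[shift={(\x,\y)}]
            \draw[-latex,shorten >=2pt] (0,0) -- (1,1);
            \draw[-latex,shorten >=2pt] (2,1) -- (3,0);
            \draw[fill=white] (0,0) circle (2pt);
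            \draw[fill=white] (2,1) circle (2pt);
            \draw[fill=black] (1,1) circle (2pt);
            \draw[fill=black] (3,0) circle (2pt);
        \end{scope}
    }
    \node at (-0.05,0.6) {$\alpha_m$};
    \node at (3.05,0.6) {$\gamma_m$};
    \node[below] at (1.5,0) {$\beta_m$};
    \node[above] at (1.5,1) {$\delta_m$};
    \node[above] at (5,1) {$\eps_m$};
    \node[above] at (4.1,0) {$\beps_m$};
\end{tikzpicture}
\end{figure}

The network $Q_n$ is the quotient of this picture by the translations $\mathbf{e}_1=(4n,-n)$ and $\mathbf{e}_2=(0,3)$.
It lies on a torus, and the indices of its edges are read modulo $n$. This is the network of \cite{GSTV16,Ove20}, with
its square faces drawn as trapezoids so that every edge runs strictly from left to right.

\begin{defn}
    A closed directed path in $Q_n$ has \emph{type} $(i,k)$ if its lift to the plane has displacement
    $i\mathbf{e}_1+k\mathbf{e}_2$. The \emph{rim} is the image of the line $x=7/2$.
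\end{defn}

A path of type $(i,k)$ crosses the rim $i\geq1$ times, and it uses the edges $\eps_m$ a total of $k$ times.

\subsection{The Bracket}

Let $\F$ be the free skew field over $\mathbb{Q}$ on the edges of $Q_n$. We identify a path with the product of its edges,
where an edge traversed backwards is inverted. For an algebra $R$, let $R^\natural$ be the quotient of $R$ by the span of
commutators, and let $f^\natural$ be the class of $f$.

\medskip

A \emph{double bracket} \cite{VdB08} is a bilinear map $\F\times\F\to\F\otimes\F$ which changes sign when both its arguments
and the two tensor factors are exchanged, and which obeys the Leibniz rules
\[ \db{f,gh}=(g\otimes1)\db{f,h}+\db{f,g}(1\otimes h),\qquad
   \db{fg,h}=(1\otimes f)\db{g,h}+\db{f,h}(g\otimes1). \]
It is determined by its values on edges. The \emph{induced bracket} $\br{f,g}\in\F^\natural$ is obtained by multiplying
the two tensor factors of $\db{f,g}$. By the Leibniz rules, it depends only on $f^\natural$ and $g^\natural$.

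\begin{defn}
    If the edges $e,e'$ leave the same vertex, let $\Out(e,e')$ be $1$, $0$, or $-1$ according as $e'$ is above, equal to, or below $e$
    near that vertex. Otherwise let it be $0$. Define $\In(e,e')$ in the same way for edges entering a vertex.
    The double bracket of $Q_n$ is
    \begin{equation}\label{eq:bracket}
        \db{e,e'}=\tfrac12\Out(e,e')\;e\otimes e'+\tfrac12\In(e,e')\;e'\otimes e.
    \end{equation}
\end{defn}

This is the bracket that \cite{Ove20} uses for the pentagram map. In the notation there, $w_3=k_3=\frac12$ and the other parameters are zero.

\subsection{The $X,Y$ Variables and the Boundary Measurements}

Define
\[ a_m=\alpha_m\beps_{m-1}^{-1},\qquad b_m=\beta_m,\qquad c_m=\eps_m^{-1}\gamma_m,\qquad d_m=\beps_{m-1}\delta_m\eps_m, \]
and define $u_m,z_m$ for all $m\in\mathbb{Z}$ by $u_1=1$, $z_m=u_md_m$, and $u_{m+1}=z_mc_m$. The loops
\begin{equation}\label{eq:XY}
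    X_m=z_{m-2}\,a_m\,u_m^{-1},\qquad Y_m=z_{m-2}\,b_m\,u_{m+1}^{-1},\qquad Z=u_{n+1}
\end{equation}
satisfy \eqref{eq:periodic}. Those with $1\leq m\leq n$, together with $Z$, freely generate the fundamental group of the graph $Q_n$.
In this way $\Lb$ becomes a subalgebra of $\F$.

\medskip

These formulas describe a gauge transformation. On the infinite cylinder $\mathbb{R}^2/\mathbb{Z}\mathbf{e}_2$, the edges other than
$\alpha_m,\beta_m$ form a spanning tree. Let $G(v)$ be the path in this tree from the source of $\beps_0$ to $v$, and give an edge
$e\colon v\to v'$ the new weight $G(v)\,e\,G(v')^{-1}$. Then $\alpha_m$ has weight $X_m$, $\beta_m$ has weight $Y_m$,
and every other edge has weight $1$.

\medskip

Give each $\eps_m$ an extra factor $\lambda$, a central variable. The strip $4m-\frac12\leq x\leq4m+\frac72$ is entered by
$\eps_{m-2},\eps_{m-1},\beps_{m-1}$, and left by $\eps_{m-1},\eps_m,\beps_m$. In this order, its matrix of path weights is
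\[ \B_m=\begin{pmatrix}0&X_m&\sigma_m\\ \lambda&0&0\\ 0&1&1\end{pmatrix}. \]

\begin{defn}
    The \emph{boundary measurement matrix} is $\B=\B_1\cdots\B_nZ$. For $i\geq1$, the elements $t_{ik}\in\Lb$ are defined by
    $\tr(\B^i)=\sum_k t_{ik}\lambda^k$.
\end{defn}

We have $\B^i=\B_1\cdots\B_{in}Z^i$ and $G(v+i\mathbf{e}_1)=Z^iG(v)$. So the new weight of a path from $v$ to $v+i\mathbf{e}_1$,
multiplied by $Z^i$, is conjugate to its old weight. Therefore
\begin{equation}\label{eq:paths}
    t_{ik}^\natural=\sum f^\natural,\qquad\text{over the closed directed paths $f$ of type $(i,k)$ which start on the rim.}
\end{equation}
A different choice of the cut which determines the powers of $\lambda$ would only renumber the $t_{ik}$.

\section{Invariants and Integrability}

\subsection{The Invariants}

\begin{thm}[\cite{Ove20}]\label{thm:invariants}
    The classes $t_{ik}^\natural$ are invariant under $T$ and under $S$.
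\end{thm}

\begin{proof}
    Write a tilde for the image under $T$. The matrices
    \[ L_m=\begin{pmatrix}0&0&\lambda Y_{m-1}\\1&0&\lambda X_m\\0&1&1\end{pmatrix},\qquad
       D_m=\begin{pmatrix}0&\sigma_m&\sigma_m\\0&0&\lambda\sigma_{m+1}\\1&1&1\end{pmatrix},\qquad
       E_m=\begin{pmatrix}0&0&\lambda Y_{m-1}\\ \lambda&0&0\\0&1&1\end{pmatrix} \]
    satisfy
    \[ \B_mD_{m+1}=D_m\widetilde{L}_m,\qquad L_mE_{m+1}=E_m\B_m. \]
    Both identities are checked by multiplying out. The first uses $\sigma_m\widetilde{X}_m=X_m\sigma_{m+2}$ and
    $\widetilde{X}_m+\widetilde{Y}_{m-1}=\sigma_{m+2}$, which follow from \eqref{eq:T}.
    Hence $P_m=D_m\widetilde{E}_m$ satisfies $\B_mP_{m+1}=P_m\widetilde{\B}_m$. Since $P_{n+1}Z=ZP_1$, we get
    $\B P_1=P_1\widetilde{\B}$. Up to the order of their rows, $D_1$ and $\widetilde{E}_1$ are triangular with invertible
    diagonal, so $P_1$ is invertible over $\F[\lambda^{\pm1}]$.

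    Now $\tr(AA')$ and $\tr(A'A)$ agree modulo commutators, coefficient by coefficient in $\lambda$. So the same is true of
    $\tr(\widetilde{\B}^i)$ and $\tr(\B^i)$. For the shift, put $A=\B_1\cdots\B_{n-1}Z$ and note that $\B=A\B_0$, while $S(\B)=\B_0A$.
\end{proof}

\subsection{Involutivity of the Invariants}

\begin{thm}[\cite{Ove20}]\label{thm:involutivity}
    For all $i,j\geq1$ and all $k,\ell$, we have $\br{t_{ik},t_{j\ell}}=0$.
\end{thm}

Let $A_{ik}$ be the finite set of closed directed paths of type $(i,k)$ with a specified starting vertex.
For two such paths $f=f_1\cdots f_p$ and $g=g_1\cdots g_q$, put
\[ \kappa(f,g)=\Out(f_1,g_1)+\In(f_p,g_q). \]
This is zero unless $f$ and $g$ start at the same vertex.

\begin{lem}\label{lem:expand}
    $\displaystyle\br{t_{ik},t_{j\ell}}=\frac{ij}{2}\sum_{f\in A_{ik}}\ \sum_{g\in A_{j\ell}}\kappa(f,g)\,(fg)^\natural$.
\end{lem}

\begin{proof}
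    Let $f^{(r)}$ be the rotation of $f$ which begins with $f_r$, with $r$ read cyclically. The Leibniz rules give
    \[ \db{f,g}=\sum_{r,s}(g_1\cdots g_{s-1}\otimes f_1\cdots f_{r-1})\db{f_r,g_s}(f_{r+1}\cdots f_p\otimes g_{s+1}\cdots g_q). \]
    Insert \eqref{eq:bracket} and multiply. Up to rotation, the term $f_r\otimes g_s$ produces $f^{(r)}g^{(s)}$, and the term
    $g_s\otimes f_r$ produces $f^{(r+1)}g^{(s+1)}$. Thus
    \[ \br{f,g}=\frac12\sum_{r,s}\kappa\big(f^{(r)},g^{(s)}\big)\,\big(f^{(r)}g^{(s)}\big)^\natural. \]
    Now sum over the paths in \eqref{eq:paths}. Each element of $A_{ik}$ arises as a rotation $f^{(r)}$ exactly $i$ times, once for
    each of its crossings with the rim. Likewise each element of $A_{j\ell}$ arises $j$ times.
\end{proof}

Let $w\in A_{i+j,k+\ell}$. Repeat $w$ forever in both directions, and lift it to a path $\Gamma$ in the plane. Let $v$ be a lift
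of its starting vertex, at which a period of $\Gamma$ begins. Put
\[ \Gamma'=\Gamma-(i\mathbf{e}_1+k\mathbf{e}_2). \]
Both $\Gamma$ and $\Gamma'$ are paths in the plane network, and are graphs of continuous functions of $x$.
If they meet at an interior point of an edge, then they share that whole edge. So over the interior of each edge of $\Gamma$,
the path $\Gamma'$ stays above $\Gamma$, coincides with it, or stays below it. Give the edge the sign $1$, $0$, or $-1$ accordingly.
Let $s_-(w)$ and $s_+(w)$ be the signs of the edges of $\Gamma$ which enter and leave $v$. They do not depend on the lift.

\begin{lem}\label{lem:jump}
    There is at most one factorization $w=fg$ with $f\in A_{ik}$ and $g\in A_{j\ell}$, and
    \[ s_+(w)-s_-(w)=\begin{cases}\kappa(f,g)&\text{if it exists,}\\ 0&\text{otherwise.}\end{cases} \]
\end{lem}

\begin{proof}
    The $x$-coordinate increases along $\Gamma$. So there is at most one such factorization, and it exists exactly when $\Gamma$
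    passes through $v+i\mathbf{e}_1+k\mathbf{e}_2$, that is, when $\Gamma'$ passes through $v$.
    If $\Gamma'$ misses $v$, then $s_+(w)=s_-(w)$ by continuity.

    Otherwise, $\Gamma$ enters $v$ along the last edge $g_q$ of $g$ and leaves along $f_1$, while $\Gamma'$ enters along
    the last edge $f_p$ of $f$ and leaves along $g_1$. Hence $s_+(w)=\Out(f_1,g_1)$ and $s_-(w)=\In(g_q,f_p)=-\In(f_p,g_q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:involutivity}]
    By the two lemmas,
    \[ \br{t_{ik},t_{j\ell}}=\frac{ij}{2}\sum_{w\in A_{i+j,k+\ell}}\big(s_+(w)-s_-(w)\big)\,w^\natural. \]
    Let $\rho(w)$ be obtained from $w$ by moving its first edge to the end. Then $\rho$ permutes $A_{i+j,k+\ell}$, and
    $\rho(w)^\natural=w^\natural$. Also $s_-(\rho(w))=s_+(w)$, because both are the sign of the same edge of $\Gamma$.
    So $\sum s_-(w)\,w^\natural=\sum s_+(w)\,w^\natural$.
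\end{proof}

\begin{rmk}
    The terms which cancel are rotations of one closed path. So the bracket vanishes already in $\Lb^\natural$, and not only in $\F^\natural$.
\end{rmk}

\section{Invariance of the Induced Bracket}

\begin{thm}[\cite{Ove20}]\label{thm:invariance}
    For all $f,g\in\Lb$, we have $\br{f,g}\in\Lb^\natural$ and $\br{Tf,Tg}=T\br{f,g}$. The same holds for $S$.
\end{thm}

Lowering the index of every edge by one preserves \eqref{eq:bracket}, and by \eqref{eq:XY} it acts on $\Lb$ as
$f\mapsto u_0^{-1}S(f)u_0$. This settles the case of $S$. For $T$ we use the square move, following \cite{Ove20}.

\subsection{The Square Move}

Fix $m$ and drop it from the notation, writing $\beps$ for $\beps_{m-1}$. By \eqref{eq:bracket}, the brackets $2\db{\beta,\alpha}$,
$2\db{\beta,\gamma}$, $2\db{\alpha,\beps}$, $2\db{\gamma,\eps}$ are $\beta\otimes\alpha$, $\gamma\otimes\beta$, $\beps\otimes\alpha$,
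$\gamma\otimes\eps$. The Leibniz rules then give
\begin{equation}\label{eq:table}
    2\db{b,a}=b\otimes a,\quad 2\db{b,c}=c\otimes b,\quad 2\db{a,d}=1\otimes ad,\quad 2\db{c,d}=dc\otimes1.
\end{equation}
Apart from those given by skew-symmetry, all other brackets among the $4n$ \emph{letters} $a_m,b_m,c_m,d_m$ vanish.
The square move introduces new elements $a^*,b^*,c^*,d^*$, defined by
\[ M=\begin{pmatrix}d&dc\\ ad&b+adc\end{pmatrix}=\begin{pmatrix}b^*+a^*d^*c^*&a^*d^*\\ d^*c^*&d^*\end{pmatrix}. \]

\begin{lem}\label{lem:square}
    The starred elements have the same brackets as the letters, with the opposite sign.
\end{lem}

\begin{proof}
    Put $\Delta=b+adc$. Expanding with \eqref{eq:table}, we find
    \begin{gather*}
        2\db{ad,d}=d\otimes ad,\qquad 2\db{dc,d}=dc\otimes d,\qquad \db{\Delta,d}=dc\otimes ad,\\
        2\db{\Delta,ad}=\Delta\otimes ad,\qquad 2\db{\Delta,dc}=dc\otimes\Delta,\qquad \db{ad,dc}=0,
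    \end{gather*}
    and the bracket of each entry of $M$ with itself is zero. In one formula (compare \cite{AOS24}),
    \[ 2\db{M_{pq},M_{rs}}=(p-r+q-s)\,M_{rq}\otimes M_{ps}. \]
    Conversely, this formula implies the brackets of the letters, because we can solve for $d,c,a,b$ in turn from the entries of $M$.
    Exchanging the indices $1$ and $2$ reverses the sign of the formula, and replaces the letters by the starred elements.
\end{proof}

Let $\Phi$ be the substitution, defined on Laurent polynomials in the letters, given by
\[ \Phi(a_m)=c^*_m,\qquad\Phi(b_m)=b^*_{m+1},\qquad\Phi(c_m)=a^*_{m+3},\qquad\Phi(d_m)=d^*_{m+2}. \]

\begin{lem}\label{lem:Phi}
    On $\Lb$, the maps $\Phi$ and $T$ differ by conjugation by a fixed element of $\F$.
\end{lem}

\begin{proof}
    The definitions of $X_m,Y_m,u_m,z_m$ say that
    \begin{equation}\label{eq:letters}
        a_m=z_{m-2}^{-1}X_mu_m,\quad b_m=z_{m-2}^{-1}Y_mu_{m+1},\quad c_m=z_m^{-1}u_{m+1},\quad d_m=u_m^{-1}z_m.
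    \end{equation}
    Substituting into $M$ gives
    \[ a^*_m=u_m^{-1}\sigma_m^{-1}z_{m-2},\quad b^*_m=u_m^{-1}\sigma_m^{-1}Y_mz_m,\quad
       c^*_m=u_{m+1}^{-1}\sigma_m^{-1}X_mz_m,\quad d^*_m=z_{m-2}^{-1}\sigma_mu_{m+1}. \]
    So the images of the letters under $\Phi$ are again given by \eqref{eq:letters}, with $X_m,Y_m,u_m,z_m$ replaced by
    $T(X_m)$, $T(Y_m)$, $u'_m=\sigma_{m+2}^{-1}z_m$, and $z'_m=u_{m+3}$. Since $u'_{n+1}=Zu'_1$, it follows that
    $\Phi(f)=(u'_1)^{-1}T(f)\,u'_1$ for each generator $f$ of $\Lb$.
\end{proof}

\subsection{The Bracket of Two Loops}

For a word $f$ in the letters and their inverses, and a letter $x$, the \emph{cyclic derivative} is
\[ \partial_xf=\sum_{f=f'xf''}f''f'-\sum_{f=f'x^{-1}f''}x^{-1}f''f'x^{-1}. \]
By the Leibniz rules, a term $U\otimes V$ of $\db{x,y}$ contributes $(U\,\partial_xf\,V\,\partial_yg)^\natural$ to $\br{f,g}$.

\begin{proof}[Proof of Theorem \ref{thm:invariance}]
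    We may assume that $f$ and $g$ are loops. For each letter $x$, form the pairs
    \[ x^s=(x\,\partial_xf,\ x\,\partial_xg),\qquad x^t=(\partial_xf\;x,\ \partial_xg\;x). \]
    Their entries are signed sums of rotations of $f$ and $g$, based at the source and the target of $x$ respectively.
    Put $(U,V)\wedge(U',V')=(UV'-U'V)^\natural$. This product is bilinear and alternating. By \eqref{eq:table},
    \begin{equation}\label{eq:before}
        2\br{f,g}=\sum_m\big(b_m^s\wedge a_m^s+c_m^s\wedge d_m^t+b_m^t\wedge c_m^t+a_m^t\wedge d_m^s\big).
    \end{equation}
    Each term multiplies loops based at a common vertex, so $\br{f,g}\in\Lb^\natural$.
    By \textbf{Lemma \ref{lem:square}}, the same formula, in the starred elements and with the opposite sign, computes
    $\br{\Phi f,\Phi g}$. After reindexing, it reads
    \begin{equation}\label{eq:after}
        2\br{\Phi f,\Phi g}=\Phi\sum_m\big(c_m^s\wedge b_{m+2}^s+d_m^t\wedge a_{m+2}^s+a_m^t\wedge b_{m-1}^t+d_m^s\wedge c_{m-1}^t\big).
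    \end{equation}

    At the target of $d_m$, the other letters present are $c_m,b_{m+2},a_{m+2}$, and they begin there. At the source of $d_m$,
    the other letters are $a_m,b_{m-1},c_{m-1}$, and they end there. A loop leaves a vertex each time it enters it, so
    \[ d_m^t=c_m^s+b_{m+2}^s+a_{m+2}^s,\qquad d_m^s=a_m^t+b_{m-1}^t+c_{m-1}^t. \]
    If $\omega=\omega_1+\omega_2+\omega_3$, then
    $\omega_2\wedge\omega_3+\omega_1\wedge\omega=\omega_1\wedge\omega_2+\omega\wedge\omega_3$.
    Applied to these two relations, this shows that the sums in \eqref{eq:before} and \eqref{eq:after} are equal.
    Thus $\br{\Phi f,\Phi g}=\Phi\br{f,g}$, and \textbf{Lemma \ref{lem:Phi}} lets us replace $\Phi$ by $T$.
\end{proof}

\section{Conclusions}

\textbf{Theorems \ref{thm:invariants}} and \textbf{\ref{thm:involutivity}} are the non-commutative integrability statement of
\cite{Ove20}, for every $n$ and with no restriction on $Z$. The proof of \textbf{Theorem \ref{thm:invariants}} applies unchanged
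to invertible $N\times N$ matrices for which the $\sigma_m$ are invertible. So the functions $\tr(t_{ik})$ on twisted Grassmann
polygons are conserved, and by \textbf{Theorem \ref{thm:involutivity}} they commute for the bracket $\{\tr f,\tr g\}=\tr\br{f,g}$.
The Jacobi identity for this bracket is a separate result of \cite{Ove20}, which we have neither used nor reproved.
As in that paper, no claim is made about the independence or the number of the invariants.

\medskip

The proof of \textbf{Theorem \ref{thm:involutivity}} used only one property of $Q_n$: it is embedded in a torus with all edges
running from left to right. It therefore applies to the sums \eqref{eq:paths} for any such network with the bracket
\eqref{eq:bracket}, whatever the degrees of its vertices.

\end{document}
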